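# Optimal Exponential Algorithms for Universality, Synchronisation and Primitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines the exact exponential complexity of several classical problems on finite automata. Universality, inclusion and equivalence of nondeterministic automata with $n$ states are decided by the subset construction in time $O^*(2^n)$. We prove that the base 2 is optimal under the Strong Exponential Time Hypothesis (SETH), already over two letters. The same base is optimal for computing a shortest reset word and for mortality of three nonnegative matrices. For primitivity of a set of nonnegative $n\times n$ matrices, the subset construction can be beaten, and we give an algorithm running in time $O^*(3^{n/3})$. We show that this base is optimal under SETH as well, both for primitivity and for careful synchronisation of partial automata.

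**Keywords.** Finite automata, universality, language inclusion, subset construction, reset word, primitive set of matrices, Strong Exponential Time Hypothesis.

## 1 Introduction

Many questions about a finite automaton are answered by searching through sets of its states. This is how one tests universality and language inclusion, and how one finds a shortest reset word. Such a search may visit $2^n$ sets. Antichains [4], bisimulations up to congruence [2] and bidirectional search [18] often make it much smaller in practice, but none of them is known to lower the base 2 in the worst case.

The known lower bounds do not explain this. Universality is PSPACE-complete [16], and finding a shortest reset word is NP-hard [5]. Fernau and Krebs [7] studied these problems under the Exponential Time Hypothesis, which excludes time $2^{o(n)}$ but leaves the base open. Fernau, Heggernes and Villanger [6] obtained a tight SETH bound for reset words in terms of the alphabet size and the length of the word, but not in terms of the number of states.

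A related problem is primitivity, which asks whether some product of given nonnegative matrices is entrywise positive. Blondel, Jungers and Olshevsky [1] proved it NP-hard. Gerencsér, Gusev and Jungers [10] proved it PSPACE-complete and showed that shortest positive products have worst-case length $3^{n/3+o(n)}$. Searching through subsets decides the problem in time $O^*(2^n)$.

### 1.1 An Overview of the Results

We find the optimal base for each of these problems. The notation $O^*$ hides factors polynomial in the input size.

| Problem | Optimal base | Letters in the lower bound |
|---|---|---|
| Universality, inclusion, equivalence | $2$ | two |
| Mortality of nonnegative matrices | $2$ | three |
| Shortest reset word | $2$ | a constant |
| Careful synchronisation | $3^{1/3}$ | a constant |
| Primitivity | $3^{1/3}$ | a constant |

Optimality of a base $\beta$ means that the problem is solvable in time $O^*(\beta^n)$ and, under SETH, not in time $O^*((\beta-\varepsilon)^n)$ for any $\varepsilon>0$. In the last three rows, the constant depends on $\varepsilon$. The upper bounds with base 2 are classical.

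**Lower bounds.** To obtain base 2, a reduction can spend only slightly more than one state per Boolean variable, and almost none on the clauses. For universality, we follow Meyer and Stockmeyer [16] in letting the automaton accept all incorrect certificates. A single chain of states checks that the bits of an assignment never decrease from one copy to the next. As with constant-weight codes [8], comparing the numbers of ones then forces the copies to be equal. The formula itself is stored in the transitions between $o(n)$ further states.

For synchronisation, we group variables into blocks, as in the SETH reductions of Lokshtanov, Marx and Saurabh [14]. Storing information in triples of states comes from Martyugin's automata with long carefully synchronising words [15].

**The algorithm for primitivity.** Rystsov [17] and Gazdag, Iván and Nagy-György [9] bound the length of synchronising words by counting transversals of a partition. For partial deterministic automata, this argument readily gives an algorithm. For matrices, one transversal can have exponentially many successors. We avoid listing them by changing one coordinate at a time, as in Yates's method [19], in an order that keeps all intermediate spaces small.

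### 1.2 Plan of the Paper

Section 2 fixes the notation and prepares the formulas used in the reductions. Section 3 deals with universality. Section 4 presents the algorithm for primitivity, and Section 5 proves the remaining lower bounds. Section 6 discusses what is left open.

## 2 Preliminaries

Logarithms are binary, and $[b]=\{1,\dots,b\}$.

**Automata and matrices.** A nondeterministic finite automaton (NFA) has a set $Q$ of $n$ states, an alphabet $\Sigma$, and possibly several initial states. We write $s\cdot w$ for the set of states reachable from $s$ under a word $w$. The NFA is *universal* if it accepts $\Sigma^*$. We use empty-word transitions freely, since they can be removed without adding states.

A word $w$ is *directing* if $\bigcap_{s\in Q}s\cdot w\neq\emptyset$. A directing word of a complete deterministic automaton is a *reset word* [3]. A directing word of a partial deterministic automaton is *carefully synchronising*: it is defined on all states and sends them to a single state.

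We identify a set $\{M_a\mid a\in\Sigma\}$ of nonnegative $n\times n$ matrices with the automaton that has a transition $s\xrightarrow{a}t$ whenever $M_a[s,t]>0$. The set is *mortal* if some product of its members is zero. It is *primitive* if some product is entrywise positive.

**Satisfiability.** SETH [11] states that for every $\gamma>0$ there is $k$ such that satisfiability of $k$-CNF formulas with $v$ variables cannot be decided in time $O^*(2^{(1-\gamma)v})$.

We use the Sparsification Lemma [12] in the following form. For all $k$ and $\eta>0$ there is $c$ such that a $k$-CNF formula can be rewritten, in time $O^*(2^{\eta v})$, as a disjunction of at most $2^{\eta v}$ $k$-CNF formulas over the same variables, each with at most $cv$ clauses.

A *$(k,\Delta)$-formula* is a $k$-CNF formula that has at least one clause, has no empty clause, and uses each variable in at most $\Delta$ clauses.

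**Lemma 2.1.** *Let $\beta>1$ and let $\Pi$ be a decision problem on automata. Suppose that for all $k,\Delta$ and $\delta>0$, satisfiability of $(k,\Delta)$-formulas reduces in polynomial time to $\Pi$ or its complement, on automata with at most*
$$(1+\delta)\,v/\log\beta+o(v)$$
*states and an alphabet of size bounded in terms of $k,\Delta,\delta$. Then, under SETH, for every $0<\varepsilon<\beta-1$ there is a bound on the alphabet size for which $\Pi$ has no $O^*((\beta-\varepsilon)^n)$ algorithm.*

*Proof.* Write $\beta-\varepsilon=\beta^{1-\gamma}$ and put $\eta=\delta=\gamma/4$. By SETH, choose $k$ for which $k$-SAT has no $O^*(2^{(1-\gamma/8)v})$ algorithm.

Sparsify a given $k$-CNF formula and put $\Delta=\lceil ck/\eta\rceil$. In each resulting formula, at most $\eta v$ variables occur in more than $\Delta$ clauses. We try all their values and simplify. Apart from trivial cases, this gives at most $2^{2\eta v}$ $(k,\Delta)$-formulas.

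An $O^*((\beta-\varepsilon)^n)$ algorithm for the alphabet size used by the reduction would decide all of them in time
$$O^*\!\left(2^{(2\eta+(1-\gamma)(1+\delta))v+o(v)}\right)\subseteq O^*\!\left(2^{(1-\gamma/4)v+o(v)}\right).$$
This contradicts the choice of $k$. ∎

In the reductions below, $k$, $\Delta$ and $\delta$ are constants.

## 3 Universality and Language Inclusion

**Theorem 1.** *Under SETH, universality of $n$-state NFA over $\{0,1\}$ cannot be decided in time $O^*((2-\varepsilon)^n)$ for any $\varepsilon>0$.*

We first describe words that certify satisfiability. We then build an automaton accepting all other words.

### 3.1 Transcripts

Let $\varphi$ be a $(k,\Delta)$-formula with clauses $C_1,\dots,C_m$, so that $m\le\Delta v$. Fix an integer $p\ge 2/\delta$ and let $R=\lceil v/p\rceil$. After adding unused variables, we name the variables $x_{j,s}$, where $0\le j<R$ and $s\in[p]$.

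The *header* of the $r$-th literal of $C_i$ is the word $\langle i,r\rangle=\mathrm{bin}(i)\,\mathrm{bin}(r)$. Its two parts have the fixed lengths $\lceil\log(m+1)\rceil$ and $\lceil\log(k+1)\rceil$. Let $\ell$ be their sum, and put
$$N=\ell+R,\qquad q=\lceil\sqrt{pN}\rceil .$$
Then $2^\ell=O(v)$, $q=O(\sqrt v)$ and $q(q+1)>pN\ge R$. We write $a\equiv b$ if $a$ and $b$ are congruent both modulo $q$ and modulo $q+1$. This is the same as congruence modulo $q(q+1)$.

We work first over the alphabet $\Gamma$ of triples $(h,\mu,x)$ with $h,\mu\in\{0,1\}$ and $x\in\{0,1\}^p$. A letter is a *header letter* if $h=1$ and a *data letter* if $h=0$. A data letter is *marked* if $\mu=1$.

A *sweep* consists of $\ell$ header letters followed by data letters, exactly one of which is marked. Its *header* is the sequence of $\mu$-bits of its header letters. Its *weight* is the number of ones in the $x$-components of all its letters.

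A word $\gamma_1\cdots\gamma_T\in\Gamma^*$ is a *transcript* if it satisfies the following conditions.

- **(T1)** It is a nonempty sequence of sweeps, and the number of data letters in each sweep is $\equiv R$.
- **(T2)** For $t\le T-N$, the components $h$ and $x$ of $\gamma_t$ are bitwise at most those of $\gamma_{t+N}$.
- **(T3)** The weights $a,b$ of any two consecutive sweeps satisfy $a\equiv b$.
- **(T4)** The header of every sweep is the header of a literal. The first one starts with $\mathrm{bin}(1)$. A sweep with header $\langle i,r\rangle$, where $i<m$, is followed by a sweep whose header starts with $\mathrm{bin}(i+1)$.
- **(T5)** Suppose that the header of a sweep names a literal on $x_{j,s}$. Then the number of data letters of this sweep before its marked letter is $\equiv j$. Moreover, the $s$-th bit of the $x$-component of the marked letter makes the literal true.

**Lemma 3.1.** *A transcript exists if and only if $\varphi$ is satisfiable.*

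*Proof.* Given a satisfying assignment, write $m$ sweeps, each with $R$ data letters spelling the assignment. Use $x=0^p$ in the header letters. In the $i$-th sweep, name a true literal of $C_i$ and mark the letter that holds its variable. All five conditions hold.

Conversely, consider a transcript. Since $R<q(q+1)$, condition (T1) gives at least $R$ data letters in each sweep. If some sweep had more, the letter $N$ positions after its first letter would be a data letter, contrary to (T2). Every sweep therefore has length exactly $N$.

By (T2), the $x$-bits do not decrease from one sweep to the next. All weights lie between $0$ and $pN$, so they are equal by (T3). Hence all sweeps have the same $x$-bits and spell a single assignment.

By (T4), every clause has a literal that is named in some sweep. The congruence in (T5) is an equality, because both of its sides lie in $\{0,\dots,R-1\}$. Thus the assignment makes the named literal true. ∎

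### 3.2 Recognising Incorrect Transcripts

All conditions other than (T2) can be checked with few states.

**Lemma 3.2.** *One can construct in polynomial time an NFA over $\Gamma$ with $O(v^{3/4})$ states that accepts exactly the words violating at least one of* (T1), (T3), (T4) *and* (T5).

*Proof.* We take a union of several parts that share an accepting sink.

*Condition (T1).* Its violations are recognised by one deterministic automaton with $O(\ell)$ states for the format, and two with $O(q)$ states for the residues. For the remaining parts, we may therefore assume that the input satisfies (T1).

Two further states provide a state $\sigma$ that is reachable exactly at the beginning of the word and after each data letter. A run that leaves $\sigma$ must next read a header letter. It thus starts at the beginning of an arbitrary sweep.

*Condition (T3).* For each modulus $q'\in\{q,q+1\}$, a run from $\sigma$ adds up the weight of one sweep and subtracts the weight of the next, modulo $q'$. It accepts if the result is nonzero when the second sweep ends. This takes $O(q)$ states.

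*Conditions (T4) and (T5).* Once a header has been read, each violation associated with it is one of the following properties of the remaining input.

1. The property that always holds. It is used when the header names no literal.
2. For $q'\in\{q,q+1\}$ and a residue $j$: the number of letters before the next marked letter differs from $j$ modulo $q'$.
3. For $s\in[p]$ and a bit $e$: the $s$-th bit of $x$ in the next marked letter differs from $e$.
4. For $t\in[\ell]$ and a bit $e$: there is no further header, or the $t$-th bit of the next header differs from $e$.

Each property is the language of a state in an automaton with $O(q+\ell)$ states. For property 2, the states form two cycles that count down the residue. For property 3, one state waits for the marked letter. For property 4, an accepting state skips data letters, and a countdown then locates the $t$-th header letter.

Let $Y$ be the set of states representing these properties, so that $|Y|=O(\sqrt v)$. For $u\in\{0,1\}^\ell$, let $g(u)\subseteq Y$ consist of those that express a violation after the header $u$. The requirement on the first header is checked by making suitable states of type 4 initial.

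It remains to build a part that starts in $\sigma$, reads a header $u$, and reaches exactly $g(u)$. We use the familiar meeting of a prefix tree and a suffix tree. Put $b=\lfloor\ell/4\rfloor$ and $a=\ell-b$.

- A binary tree rooted at $\sigma$ remembers the first $a$ header bits.
- For $z\in\{0,1\}^{\le b}$ and $y\in Y$, a state $(z,y)$ reads exactly the header bits $z$, deleting them one by one, and arrives at $y$.
- For $|u_1|=a$ and $|u_2|=b$, an empty-word transition leads from the leaf $u_1$ to $(u_2,y)$ if and only if $y\in g(u_1u_2)$.

This part has at most $2^{a+1}+2^{b+1}|Y|=O(v^{3/4})$ states. ∎

### 3.3 The Binary Automaton and Its Size

*Proof of Theorem 1.* Encode each letter of $\Gamma$ by its $p+2$ bits. Remove the empty-word transitions from the automaton of Lemma 3.2, and replace each state by a binary tree that reads one encoded letter. Since $p$ is constant, we still have $O(v^{3/4})$ states.

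Add a cycle of $p+2$ states that counts positions modulo $p+2$. It accepts the words whose length is not divisible by $p+2$.

Finally, add a chain $d_1,\dots,d_M$ with $M=N(p+2)$. Whenever the cycle reads a one that is not a $\mu$-bit, it may move to $d_1$. Both letters lead from $d_i$ to $d_{i+1}$, and the letter $0$ leads from $d_M$ to the accepting sink. The chain thus detects a one, other than a $\mu$-bit, followed by a zero exactly $M$ positions later. These are precisely the violations of (T2).

The resulting NFA rejects exactly the encodings of transcripts. By Lemma 3.1, it is universal if and only if $\varphi$ is unsatisfiable. Its number of states is
$$(\ell+R)(p+2)+O(v^{3/4})\le(1+\delta)v+O(v^{3/4}).$$
The argument of Lemma 2.1 applies with $\beta=2$, and the alphabet is always binary. ∎

**Corollary 1.** *Under SETH, there is no $O^*((2-\varepsilon)^n)$ algorithm for inclusion or equivalence of binary NFA with $n$ states in total. The same holds for mortality of three $n\times n$ matrices with entries in $\{0,1\}$.*

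*Proof.* For the first claim, compare the given NFA with a one-state automaton for $\{0,1\}^*$.

For mortality, we use a standard construction (cf. [13]). Add a letter $\#$ that leads from every accepting state to every initial state. If a word $w$ is rejected, then $\#w\#$ labels no path, and its matrix is zero. If the NFA is universal, then every word $w_0\#\cdots\#w_j$ labels a path, obtained by joining accepting runs on the words $w_i$. ∎

## 4 Deciding Primitivity

**Theorem 2.** *The existence of a directing word of an $n$-state NFA can be decided in time $O^*(3^{n/3})$. The same bound holds for careful synchronisation and for primitivity.*

We assume $n\ge2$. Careful synchronisation is a special case of the first problem, and primitivity reduces to it by the following observation (cf. [10]).

**Lemma 4.1.** *A set of matrices is primitive if and only if its automaton is strongly connected and both the automaton and its reversal have a directing word.*

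*Proof.* A positive product gives all three properties. Conversely, the two directing words give a product $M_u$ with a positive column $s$ and a product $M_w$ with a positive row $t$. If $z$ labels a path from $s$ to $t$, then $M_uM_zM_w$ is positive. ∎

### 4.1 The Algorithm

A map $g\colon S\to Q$, where $S\subseteq Q$, is *realisable* if there is a word $w$ with $g(s)\in s\cdot w$ for all $s\in S$. Compositions of realisable maps are realisable. A directing word exists exactly when some constant map on $Q$ is realisable.

The algorithm keeps a realisable map $f\colon Q\to Q$ and repeatedly shrinks its image. Let $K_1,\dots,K_r$ be the nonempty fibres of $f$. A *transversal* is a set with exactly one state in each $K_j$.

A letter $a$ is *enabled* at a transversal $T$ if every state of $T$ has an $a$-successor. It is *colliding* at $T$ if it is enabled and two distinct states of $T$ have $a$-successors in the same fibre.

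We search for a collision in a directed graph $H_f$, whose *main nodes* are the transversals. For a letter $a$, define the pairwise disjoint sets
$$G_j^a=\{s\in Q\mid \emptyset\ne s\cdot a\subseteq K_j\},\qquad j\in[r].$$
If all of them are nonempty, the letter $a$ contributes auxiliary nodes to $H_f$. To describe these nodes, renumber the indices, separately for each letter, so that those with $|K_j|\le|G_j^a|$ come first. For $0\le i\le r$, the nodes of *level $i$* for $a$ are the tuples in
$$K_1\times\cdots\times K_i\times G^a_{i+1}\times\cdots\times G^a_r .$$

There are three kinds of edges.

1. Let $a$ be enabled and not colliding at $T$. Then an edge leads from $T$ to the tuple of level $0$ that lists the states of $T$. Lemma 4.2 shows that this tuple exists.
2. An edge from level $i-1$ to level $i$ replaces the $i$-th entry by one of its $a$-successors.
3. An edge leads from a tuple of level $r$ to the transversal formed by its entries.

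**Algorithm 1: Testing for a directing word**

1. Set $f:=\mathrm{id}_Q$.
2. Set $S:=f(Q)$. If $|S|=1$, return TRUE.
3. If $S$ is not a transversal, set $f:=f\circ f$ and go to line 2.
4. Search $H_f$ from $S$. If no reachable transversal has a colliding letter, return FALSE.
5. Otherwise, move the states of $S$ along a path to such a transversal, and then along transitions that produce the collision. Let $g\colon S\to Q$ be the resulting map.
6. Set $f:=f\circ g\circ f$ and go to line 2.

### 4.2 Correctness of the Algorithm

**Lemma 4.2.** *Let $a$ be enabled and not colliding at a transversal $T$. Then $T$ has exactly one state in each $G^a_j$. The paths from $T$ through the levels for $a$ correspond exactly to the choices of one $a$-successor for each state of $T$.*

*Proof.* For $s\in T$, let $I_s$ be the set of indices of the fibres met by $s\cdot a$. These are $r$ nonempty, pairwise disjoint subsets of $[r]$. They are therefore singletons that together cover $[r]$, which proves the first claim. A path through the levels replaces each entry exactly once, by an arbitrary $a$-successor. This proves the second claim. ∎

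**Lemma 4.3.** *Algorithm 1 terminates after at most $n$ iterations. It returns TRUE if and only if a directing word exists.*

*Proof.* By Lemma 4.2, the map $g$ on line 5 is realisable. Hence $f$ is always realisable, and the answer TRUE is correct.

The set $S$ has $r$ elements. If it is not a transversal, then $f$ is not injective on $S$, and line 3 shrinks the image. On line 6, two states of $S$ are sent by $g$ into the same fibre, so the image shrinks again. This bounds the number of iterations.

Suppose that a directing word $w$ exists and that line 4 is reached. Choose paths labelled $w$ from the states of $S$ to a common state. They start in distinct fibres and, since $r\ge2$, do not end in distinct fibres.

As long as the next letter is not colliding, Lemma 4.2 shows that the next positions of these paths form a transversal reachable in $H_f$. This cannot continue to the end of $w$. Some reachable transversal therefore has a colliding letter, and the algorithm does not return FALSE. ∎

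### 4.3 Complexity of the Algorithm

*Proof of Theorem 2.* Every positive integer $x$ satisfies $x\le3^{x/3}$. The sets $K_j$ are pairwise disjoint, and so are the sets $G_j^a$. Thus
$$\prod_j|K_j|\le3^{n/3}\qquad\text{and}\qquad\prod_j|G^a_j|\le3^{n/3}.$$
This bounds the number of main nodes and the sizes of levels $0$ and $r$.

Passing from level $i-1$ to level $i$ multiplies the size by $|K_i|/|G^a_i|$. By our ordering of the indices, the sizes are first nonincreasing and then increasing. No level is therefore larger than $3^{n/3}$.

It follows that $H_f$ has $O(|\Sigma|\,n\,3^{n/3})$ nodes. The successors of a node can be listed in polynomial time, and a collision can be detected in polynomial time. Each iteration thus takes time $O^*(3^{n/3})$. Lemmas 4.3 and 4.1 complete the proof. ∎

## 5 Lower Bounds for Synchronisation and Primitivity

**Theorem 3.** *Assume SETH. For every $\varepsilon>0$ there is a constant $s$ such that, over alphabets with at most $s$ letters:*

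1. *the length of a shortest reset word of a synchronising $n$-state automaton cannot be computed in time $O^*((2-\varepsilon)^n)$;*
2. *neither careful synchronisation nor primitivity can be decided in time $O^*((3^{1/3}-\varepsilon)^n)$.*

Both parts use the same automaton. They differ in the way an assignment is stored in a set of states.

### 5.1 Codes and Stages

Fix a large constant $b$ divisible by 6. A *code* is a family $\mathcal C$ of subsets of $[b]$, all of the same size, together with a surjection $\rho_S\colon[b]\to S$ for each $S\in\mathcal C$. We use two codes.

- The *middle code* consists of all sets of size $b/2$, with arbitrary surjections $\rho_S$. It has at least $2^b/(b+1)$ members, and we put $\beta=2$.
- For the *triple code*, divide $[b]$ into triples. A codeword $S$ chooses one element from each triple, and $\rho_S$ maps the triple to that element. There are $3^{b/3}$ codewords, and we put $\beta=3^{1/3}$.

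Let $d=\lfloor\log|\mathcal C|\rfloor$. We keep $2^d$ codewords and identify them with the assignments to $d$ variables. For both codes,
$$\frac{b+1}{d}\longrightarrow\frac1{\log\beta}\qquad\text{as } b\to\infty. \tag{1}$$

Divide the variables of a $(k,\Delta)$-formula $\varphi$ into $B=\lceil v/d\rceil$ *blocks* of size $d$, padding the last one. An assignment is now a map $\alpha\colon[B]\to\mathcal C$.

A *stage* of arity $e$ consists of a nonempty relation $\mathcal R\subseteq\mathcal C^e$ and a nonempty list of $e$-tuples of blocks in which no block occurs twice. An assignment *satisfies* the stage if its values on every listed tuple belong to $\mathcal R$.

**Lemma 5.1.** *For every constant $h$, the formula $\varphi$ can be turned in polynomial time into an equivalent conjunction of $O(1)$ stages. They have arity at most $hk$, and at most $\Delta v/h+O(1)$ tuples in total.*

*Proof.* A clause is a nonempty relation on a tuple of at most $k$ distinct blocks. A block is involved in at most $d\Delta$ clauses. We can therefore colour the clauses greedily with $kd\Delta+1$ colours so that clauses of the same colour involve disjoint blocks.

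Split each colour class according to the arity and the relation of its clauses. This gives $O(1)$ groups. In a group with relation $\mathcal R$, concatenate the tuples $h$ at a time to form a stage with relation $\mathcal R^h$. The fewer than $h$ tuples that remain, if any, are concatenated into the single tuple of one more stage. The bound follows because there are at most $\Delta v$ clauses. ∎

Number these stages from 1. Before them, put a *guessing stage* with number 0, tuples $(1),\dots,(B)$ and relation $\mathcal C$. Let $L$ be the total number of tuples. We list the tuples stage by stage, and write $\mathrm{st}(t)$ for the stage of the $t$-th tuple.

### 5.2 The Verifying Automaton

The partial deterministic automaton $\mathcal P$ has *data states* $[B]\times[b]$ and *clock states* $c_0,\dots,c_L$. Its number of states is at most
$$(b+1)\,v/d+\Delta v/h+O(1).$$
By (1), we can choose $b$ and $h$ so that this is at most $(1+\delta)v/\log\beta+O(1)$.

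For a stage $g$, let $\pi_g$ be the permutation of blocks that sends each tuple of the stage, entry by entry, to the preceding tuple. The first tuple is sent to the last one. Blocks outside the stage are fixed.

For each stage $g$ and each member $(S_1,\dots,S_e)$ of its relation, there is a *stage letter*. It acts as follows.

- It sends $c_{t-1}$ to $c_t$ if $\mathrm{st}(t)=g$. It is undefined on the other clock states.
- If block $j$ is not in the first tuple of the stage, it sends $(j,x)$ to $(\pi_g(j),x)$.
- If $g=0$, it sends $(1,x)$ to $(\pi_0(1),\rho_{S_1}(x))$.
- If $g>0$ and $j$ is the $i$-th entry of the first tuple, it sends $(j,x)$ to $(\pi_g(j),x)$ when $x\in S_i$. It is undefined when $x\notin S_i$.

One further letter, $\mathsf{start}$, fixes the data states and sends all clock states to $c_0$. By Lemma 5.1, the number of letters is constant.

### 5.3 Correctness of the Reductions

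The *content* of block $j$ in a set $X$ of data states is $\{x\mid(j,x)\in X\}$. We call $X$ *full* if, for every $S\in\mathcal C$, the map $\rho_S$ sends the content of every block onto $S$. The set of all data states is full. For the triple code, so is every set that meets all triples of all blocks.

A *check* is a word of stage letters that leads from $c_0$ to $c_L$. Checks exist because all the relations are nonempty.

**Lemma 5.2.** *If $\varphi$ is satisfiable, then some check is defined on all data states. If some check is defined on a full set, then $\varphi$ is satisfiable.*

*Proof.* A check goes through the stages in order and has one letter for each tuple. When the $i$-th letter of a stage is read, the first tuple holds the contents that the $i$-th tuple had at the beginning of the stage. At the end of the stage, all contents have returned to their blocks.

On a full set, the guessing stage therefore leaves a codeword $\alpha(j)$ in each block $j$. This codeword is the one named by the $j$-th letter, so every assignment $\alpha$ can be obtained.

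A later letter with codewords $(S_1,\dots,S_e)$ examines a tuple $(j_1,\dots,j_e)$. It is defined on the current set exactly when $\alpha(j_i)\subseteq S_i$ for all $i$. All codewords have the same size, so this means $\alpha(j_i)=S_i$. When defined, the letter only moves the contents between blocks. Hence the guessing stage can be completed to a check defined on the set if and only if $\alpha$ satisfies all stages. ∎

*Proof of Theorem 3.* By Lemma 2.1, it suffices to give reductions that add only a constant number of states and letters to $\mathcal P$.

*Reset words.* Use the middle code. Add a state $\bot$ and a state $z$ that is fixed by all letters. Direct all undefined transitions to $\bot$. The stage letters fix $\bot$, and $\mathsf{start}$ sends it to $c_0$. Add a letter $\mathsf{end}$ that sends the data states, $c_L$ and $z$ to $z$, and every other state to $\bot$.

The automaton is synchronising, since $\mathsf{end}\;\mathsf{start}\;u\;\mathsf{end}$ is a reset word for every check $u$.

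A reset word must send $\bot$ to $z$. Every word that does so has length at least $L+2$, and those of length $L+2$ are exactly the words $\mathsf{start}\;u\;\mathsf{end}$ in which $u$ is a check. Such a word sends a data state to $z$ if $u$ is defined on that state in $\mathcal P$, and to $\bot$ otherwise. It sends all other states to $z$. By Lemma 5.2, a reset word of length at most $L+2$ exists if and only if $\varphi$ is satisfiable.

*Careful synchronisation.* Use the triple code. Add to $\mathcal P$ a letter $\mathsf{end}$ that sends the data states and $c_L$ to $c_L$, and is undefined elsewhere. If $\varphi$ is satisfiable, Lemma 5.2 gives a carefully synchronising word $\mathsf{start}\;u\;\mathsf{end}$.

Conversely, a carefully synchronising word contains $\mathsf{end}$, because the other letters keep data states and clock states apart. It begins with $\mathsf{start}$, which is the only letter defined everywhere. Its prefix up to the first $\mathsf{end}$ therefore has the form
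$$w\;\mathsf{start}\;u\;\mathsf{end},$$
where $u$ consists of stage letters. This prefix is defined on the clock states, so $u$ is a check.

Wherever it is defined, each letter other than $\mathsf{end}$ maps triples into triples according to a permutation of the triples. The image of the data states under $w\;\mathsf{start}$ thus meets every triple and is full. By Lemma 5.2, $\varphi$ is satisfiable.

*Primitivity.* Use the previous automaton, but let $\mathsf{end}$ lead from $c_L$ and from every data state to all states. If $\varphi$ is satisfiable, the matrix of $\mathsf{start}\;u\;\mathsf{end}$ is positive.

Conversely, a word with a positive matrix contains $\mathsf{end}$, because all other letters are partial functions. Since no row of this matrix is zero, the prefix up to the first $\mathsf{end}$ can be read from every state. The argument for careful synchronisation now shows that $\varphi$ is satisfiable. ∎

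## 6 Conclusions and Future Directions

We have shown that, under SETH, no refinement of the subset construction, and no other method, lowers the base 2 for universality, inclusion, equivalence, mortality or shortest reset words. For primitivity, the base can be lowered to $3^{1/3}$. Under the same hypothesis, this is the limit both for primitivity and for careful synchronisation.

The alphabets in Theorem 3 grow as $\varepsilon$ decreases, and we have not determined the optimal bases of these three problems over two letters. The method of Section 3 stores the formula in the nondeterministic transitions between a few states. A binary deterministic automaton has only $2n$ transitions, so a lower bound for binary reset words appears to need a different idea. We also leave open whether two matrices suffice in Corollary 1.
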